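# Majority Colouring Games on Random Digraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In a majority colouring of a digraph every vertex shares its colour with at most half of its out-neighbours. With two colours, these colourings are the pure Nash equilibria of the anti-coordination game on the digraph. They need not exist, and deciding their existence is NP-complete.

Anastos, Cooley, Kang and Kwan proved that the random digraph $D(n,p)$ has a majority 3-colouring with high probability. Their work leaves open whether two colours suffice. We settle this for every $p=p(n)$. With high probability the only obstruction is an odd cycle whose vertices all have out-degree one, and some bisection satisfies every vertex except one on each such cycle.

In particular, if $np\to\infty$, then with high probability $D(n,p)$ has a majority 2-colouring. If $np\to\lambda<\infty$, then the probability that it has one tends to $e^{\mu}\sqrt{(1-\mu)/(1+\mu)}$, where $\mu=\lambda e^{-\lambda}$.

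## 1 Introduction

### 1.1 Background

Suppose that each member of a network chooses one of two alternatives and wants to differ from those it observes. If observation is mutual, any maximum cut gives a stable outcome. In a directed network there may be no stable outcome, as a directed triangle shows.

Kreutzer, Oum, Seymour, van der Zypen and Wood [7] proved that every digraph has a majority colouring with four colours, and conjectured that three suffice. See [5] for a recent account. With two colours, a construction of Thomassen [12] shows that large out-degrees do not guarantee a majority colouring, and the decision problem is NP-complete [4]. Two colours do suffice when there is no odd directed cycle [3].

### 1.2 Motivation

We want to know whether a typical digraph admits a stable outcome. Anastos, Cooley, Kang and Kwan [2] analysed random recolouring processes and proved that, for every $p$, the random digraph $D(n,p)$ has a majority 3-colouring with high probability. With two colours their method leaves $o(n)$ exceptional vertices.

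These exceptions are hard to remove, because recolouring one vertex upsets the in-neighbours for which it was pivotal. To our knowledge it was not known, even for $p=1/2$, whether a majority 2-colouring exists with high probability.

### 1.3 Related work

For the undirected random graph $G(n,1/2)$, bisections in which almost every vertex has at least half of its neighbours on its own side were found in [6]. Minzer, Sah and Sawhney [8] removed the exceptional vertices by combining a second moment calculation with a sharp threshold argument.

Our proof builds on two known ideas. The first is to weight solutions before computing a second moment, as Achlioptas and Peres [1] did for random satisfiability. The second is to add constraints one at a time and follow the logarithm of the partition function, as in work on the perceptron [9, 10, 11].

We give each tied vertex half the weight of a strictly satisfied one. This bounds the second moment, which by itself gives only a constant probability of success. We then bound the variance of each step in terms of the logarithm accumulated so far, and apply Gronwall's inequality. Beyond textbook probability, the proof uses no external results.

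### 1.4 Plan of the paper and summary of the results

Section 2 contains the definitions. In Section 3 we state the main theorem and prove an existence criterion for systems of independent random constraints. In Section 4 we verify the criterion when $np(1-p)\to\infty$, and for sparse digraphs with prescribed out-degrees. In Section 5 we deduce the main theorem for all $p$. Section 6 summarizes the results and lists some open problems.

## 2 Preliminaries

### 2.1 Majority colouring games

Digraphs have no loops or parallel arcs, but opposite arcs are allowed. Given a digraph with vertex set $V$, consider the game in which each vertex chooses a colour in $\{-1,1\}$. Its payoff is the number of its out-neighbours of the other colour.

A vertex $v$ is ***satisfied*** by $x\in\{-1,1\}^V$ if it plays a best response, that is, if
$$x_v\sum_{u:\,v\to u}x_u\le0 .$$
So the pure Nash equilibria are exactly the majority 2-colourings.

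A ***bisection*** is a 2-colouring whose class sizes differ by at most one. It is a ***majority bisection*** if it satisfies all vertices. It is ***friendly*** if every vertex has at least half of its out-neighbours in its own class.

A ***sink cycle*** is a directed cycle all of whose vertices have out-degree one in the whole digraph. Distinct sink cycles are disjoint.

In $D(n,p)$ each of the $n(n-1)$ possible arcs is present independently with probability $p$. We write ***whp*** for "with probability tending to 1 as $n\to\infty$".

### 2.2 Overlaps

Let $n=2m$ be even, let $V=\{1,\dots,n\}$, and let $B$ be the set of $x\in\{-1,1\}^V$ with $\sum_u x_u=0$. For $x,y\in B$ and non-empty $R\subseteq V$ put
$$\rho_R=\rho_R(x,y):=\frac1{|R|}\sum_{u\in R}x_uy_u,\qquad \rho:=\rho_V .$$

Given a probability measure on $B$, we write $\langle\cdot\rangle$ for the average over two independent samples $x,y$ from it. We use the quantities
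$$\eta_v:=\langle x_vy_v\rho\rangle=\frac1n\sum_u\langle x_ux_v\rangle^2,\qquad \zeta:=\langle|\rho|^3\rangle .$$
Note that $0\le\eta_v\le\langle|\rho|\rangle$.

### 2.3 Random systems

A ***random system*** is a family of independent random functions $g_v:B\to\{-1,0,1\}$, one for each $v\in V$. A ***solution*** is an $x\in B$ with $g_v(x)\ge0$ for all $v$. For $I\subseteq V$ put
$$W_I(x):=\prod_{v\in I}(1+g_v(x)),\qquad M_I:=\frac1{|B|}\sum_{x\in B}W_I(x).$$
A solution exists iff $M_V>0$.

We consider sequences of systems indexed by even $n$, each with a non-random ***initial set*** $I_0\subseteq V$. Such a sequence is ***regular*** if there are constants $\gamma\in(0,1]$ and $K$, and a sequence $\varepsilon_n\to0$, such that the following conditions hold for all large $n$.

**(R1)** For all $v$ and all $x,y\in B$,
$$\mathbb E\,g_v(x)=0,\qquad \mathbb E\,g_v(x)g_v(y)=x_vy_v\,\psi_v(\rho),$$
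where $\psi_v(\rho)=\sum_{\ell\text{ odd}}c_{v,\ell}\,\rho^\ell$ and all $c_{v,\ell}\ge0$.

**(R2)** $\displaystyle\frac1n\sum_v c_{v,1}\le1-\gamma$ and $\displaystyle\frac1n\sum_v\psi_v(1)\le1-\frac{\gamma}{\sqrt n}$.

**(R3)** For every $v\notin I_0$ and every fixed probability measure on $B$,
$$\mathbb P\big(\langle g_v(x)\rangle<-\tfrac78\big)\le\varepsilon_n\eta_v+K(\eta_v^2+\zeta).$$

By (R1) we have $\psi_v(1)=\mathbb P(g_v(x)\ne0)\le1$. Hence
$$|\psi_v(\rho)-c_{v,1}\rho|\le(1-c_{v,1})|\rho|^3\qquad\text{for }|\rho|\le1. \tag{1}$$
The second inequality in (R2) says that ties are not too rare. Condition (R3) says that a single constraint rarely destroys most of the weight.

## 3 Nash equilibria: general case

Our main result is the following.

**Theorem 1.** *For every $p=p(n)\in[0,1]$, whp $D(n,p)$ has a bisection that satisfies all vertices except for exactly one on each odd sink cycle.*

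The exceptions cannot be avoided.

**Example 2.** A vertex on a sink cycle is satisfied iff its colour differs from that of its successor. So every 2-colouring leaves a vertex of each odd sink cycle unsatisfied, whatever the rest of the digraph looks like. $\square$

The proof of Theorem 1 is completed in Section 5. It rests on the following criterion.

**Theorem 3.** *For a regular sequence of random systems and every fixed $\delta_0\in(0,1]$,*
$$\mathbb P(M_{I_0}\ge\delta_0\text{ and }M_V=0)\to0 .$$
*In particular, if $I_0=\emptyset$, then whp a solution exists.*

To prove it we need a second moment bound that also controls the overlaps. For $I\subsetneq V$ and $R=V\setminus I$ put
$$\Xi:=n\rho^2+|R|\rho_R^2,\qquad Q:=\min\{\Xi,\,n^{1/3}\}.$$
With $c:=\gamma^2/60$, define
$$Y_I:=\frac1{|B|^2}\sum_{x,y\in B}W_I(x)W_I(y)\,e^{cQ}.$$

**Lemma 4.** *Under (R1) and (R2), $\mathbb E\,Y_I\le C$ for all $I\subsetneq V$, where $C$ depends only on $\gamma$.*

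*Proof.* We first record a local estimate. If $T$ is a sum of $t\ge0$ independent signs with means in $[-\frac12,\frac12]$, then
$$\mathbb P(T=a)\le\frac{O(1)}{\sqrt{t+1}}\exp\Big(-\frac{(a-\mathbb ET)^2}{2(t+1)}\Big). \tag{2}$$
To see this, assume $t\ge1$ and $|a|\le t$, and tilt the law by $e^{\theta T}$, where $\theta=(a-\mathbb ET)/t$. Then
$$\mathbb P(T=a)=\mathbb E\,e^{\theta(T-a)}\cdot\mathbb P^\theta(T=a).$$
By Hoeffding's lemma the first factor is at most $e^{-(a-\mathbb ET)^2/(2t)}$. Since $|\theta|\le\frac32$, the tilted signs, which are still independent, take each value with probability at least $e^{-3}/4$. So the second factor is $O(t^{-1/2})$ by Fourier inversion.

Now let $x,y\in B$ and $s_v=x_vy_v$. The vector $x$ sums to zero both on $\{s=1\}$ and on $\{s=-1\}$. So $s$ has an even number $2j$ of negative entries, and the overlap is $\rho_j:=1-2j/m$. Each such $s$ arises from exactly $\binom{2j}{j}\binom{2m-2j}{m-j}$ pairs $(x,y)$.

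Let $\mathbb P_j$ be the law of independent signs $s_v$ with mean $\psi_v(\rho_j)$ for $v\in I$ and mean $0$ for $v\in R$. Put $S=\sum_vs_v$. By (R1), a pair with overlap $\rho_j$ has $\mathbb E\,W_I(x)W_I(y)=2^n\,\mathbb P_j(s)$. As $Q$ depends only on $s$,
$$\mathbb E\,Y_I=\sum_{j=0}^m b_j\,\mathbb E_j\big[e^{cQ}\mathbf 1_{\{S=n\rho_j\}}\big],$$
where
$$b_j=\frac{2^n\binom{2j}{j}\binom{2m-2j}{m-j}}{\binom{2m}{m}^2}=O\Big(\frac{m}{\sqrt{(j+1)(m-j+1)}}\Big).$$

The map $s\mapsto-s$ shows that the terms $j$ and $m-j$ are equal. So we only consider $\rho=\rho_j\ge0$. By (1) and (R2),
$$\mathbb E_jS\le\sum_{v\in V}\psi_v(\rho)\le n\big(\rho-\gamma\rho(1-\rho^2)\big). \tag{3}$$

*Case 1: $\rho\le\frac12$.* Here $b_j=O(1)$ and all the means lie in $[0,\frac12]$. Put $k=n\rho$, $t=|I|$ and $r=|R|$. For a value $b$ of $\sum_{v\in R}s_v$ let
$$q(b):=\frac{(k-b-\mathbb E_jS)^2}{t+1}+\frac{b^2}{r+1}.$$
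By (3) we have $k-\mathbb E_jS\ge\gamma k/2$. So the Cauchy–Schwarz inequality gives
$$q(b)\ge\frac{(k-\mathbb E_jS)^2}{n+2}\ge\frac{\gamma^2k^2}{8n}.$$
Also $b^2/r\le2q(b)$. Hence $cQ\le c(k^2/n+b^2/r)\le q(b)/6$. Applying (2) to the sums over $I$ and over $R$, we get
$$\mathbb E_j\big[e^{cQ}\mathbf 1_{\{S=k\}}\big]\le\frac{O(1)}{\sqrt{(t+1)(r+1)}}\;e^{-\gamma^2k^2/(48n)}\sum_{b\in\mathbb Z}e^{-q(b)/6}.$$
The last sum is $O\big(\sqrt{\min\{t,r\}+1}\big)$, and $\max\{t,r\}\ge n/2$. So the term is $O\big(n^{-1/2}e^{-\gamma^2k^2/(48n)}\big)$. The sum of these terms over $k$ is bounded in terms of $\gamma$.

*Case 2: $\rho>\frac12$.* Let $Z=(n-S)/2$ be the number of negative signs. The event $S=n\rho$ says that $Z=n(1-\rho)/2$. By (3),
$$\mathbb E_jZ\ge\big(1+\tfrac\gamma2\big)\,\frac{n(1-\rho)}2 .$$
Since $\psi_v(\rho)\le\psi_v(1)$, condition (R2) also gives $\mathbb E_jZ\ge\gamma\sqrt n/2$. By the Chernoff bound the event has probability at most $e^{-c'\sqrt n}$, where $c'=c'(\gamma)>0$. All these terms together contribute $O\big(n^{3/2}e^{cn^{1/3}-c'\sqrt n}\big)$, which is bounded. $\square$

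*Proof of Theorem 3.* Let $N=n-|I_0|$. List $V\setminus I_0$ as $v_1,\dots,v_N$ in a uniformly random order, independent of the system. Put
$$I_t=I_0\cup\{v_1,\dots,v_t\},\qquad R_t=V\setminus I_t,\qquad M_t=M_{I_t},$$
and for $t<N$ put $Y_t=Y_{I_t}$. By Lemma 4, $\mathbb E\,Y_t\le C$. Let $\mathcal F_t$ be generated by $v_1,\dots,v_t$ and the functions $g_v$ with $v\in I_t$.

When $M_t>0$, let $\langle\cdot\rangle_t$ refer to the probability measure proportional to $W_{I_t}$. At time $t$ the symbols $\eta_v$, $\zeta$, $\Xi$ and $Q$ refer to this measure and to $R=R_t$. We have
$$M_{t+1}=M_t(1+J_t),\qquad J_t:=\langle g_{v_{t+1}}(x)\rangle_t\in[-1,1].$$
Given $\mathcal F_t$ and $v_{t+1}=v$, the function $g_v$ has its original law. So by (R1) and (1), $J_t$ has conditional mean $0$ and conditional second moment
$$\langle x_vy_v\psi_v(\rho)\rangle_t\le\eta_v+\zeta. \tag{4}$$

Fix $\delta\in(0,\delta_0)$. Let $G_t\in\mathcal F_t$ be the event that

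- $M_0\ge\delta_0$,
- $M_s\ge\delta$ for all $s\le t$, and
- $J_s\ge-\frac78$ for all $s<t$.

Define
$$L_t:=-\sum_{s<t}\mathbf 1_{G_s}\log\big(1+\max\{J_s,-\tfrac78\}\big).$$
On $G_t$ we have $M_t=M_0e^{-L_t}$. Below, $n$ is large in terms of $\delta$. The constants $C_1,C_2,C_3$ and the implied constants depend only on $\gamma$, $K$ and $\delta_0$. It is essential that they do not depend on $\delta$.

*Step 1: the overlaps.* On $G_t$ we have $\langle e^{cQ}\rangle_t=Y_t/M_t^2\le Y_t/\delta^2$. Jensen's inequality gives
$$c\langle Q\rangle_t\le\log(Y_t/M_t^2)\le Y_t+2\log(1/\delta_0)+2|L_t| .$$
Since $\Xi\le2n$, Markov's inequality gives $\langle\Xi-Q\rangle_t\le2n\,e^{-cn^{1/3}}Y_t/\delta^2$. The bound $\Xi\le 2n$ also shows that $\Xi^{3/2}=O(e^{cQ})$, uniformly in $n$. Writing $u_t:=1+\mathbb E|L_t|$, we obtain
$$\mathbb E\big[\mathbf 1_{G_t}\langle\Xi\rangle_t\big]\le C_1u_t,\qquad \mathbb E\big[\mathbf 1_{G_t}\langle\Xi^{3/2}\rangle_t\big]=O(\delta^{-2}). \tag{5}$$

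Put $a_t:=(n|R_t|)^{-1/2}$. Then $a_t\ge1/n$ and $\sum_{t<N}a_t\le2$. We have
$$\frac1{|R_t|}\sum_{v\in R_t}\eta_v=\langle\rho_{R_t}\,\rho\rangle_t\le a_t\langle\Xi\rangle_t .$$
Further,
$$\eta_v\le n^{-1/2}\langle\Xi^{1/2}\rangle_t,\qquad \langle\Xi^{1/2}\rangle_t\langle\Xi\rangle_t\le\langle\Xi^{3/2}\rangle_t,\qquad \zeta\le n^{-3/2}\langle\Xi^{3/2}\rangle_t .$$
Given $\mathcal F_t$, the vertex $v_{t+1}$ is uniform in $R_t$. So (5) yields
$$\mathbb E\big[\mathbf 1_{G_t}\eta_{v_{t+1}}\big]\le C_1a_tu_t,\qquad \mathbb E\big[\mathbf 1_{G_t}(\eta_{v_{t+1}}^2+\zeta)\big]=O(\delta^{-2}n^{-1/2}a_t). \tag{6}$$

*Step 2: the logarithm.* By (4) and (6),
$$\sigma_t:=\mathbb E[\mathbf 1_{G_t}J_t^2]\le C_2a_tu_t .$$
For every $J\in[-1,1]$ we have $|\log(1+\max\{J,-\frac78\})-J|\le8J^2$. The variables $\mathbf 1_{G_s}J_s$ are martingale differences, so
$$\mathbb E|L_t|\le\Big(\sum_{s<t}\sigma_s\Big)^{1/2}+8\sum_{s<t}\sigma_s\le1+9\sum_{s<t}\sigma_s .$$
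Thus $u_t\le2+9C_2\sum_{s<t}a_su_s$. By induction, for all $t\le N$,
$$u_t\le2\prod_{s<t}(1+9C_2a_s)\le2e^{18C_2}=:C_3 . \tag{7}$$

*Step 3: the failure probability.* Suppose that $M_0\ge\delta_0$ and $M_N=0$. Let $t\ge1$ be the first time at which $G_t$ fails. There are two possibilities.

- We have $J_{t-1}<-\frac78$. By (R3), (6), (7) and a union bound over $t$, this has probability at most $2C_1C_3\varepsilon_n+O(\delta^{-2}n^{-1/2})$.
- We have $J_{t-1}\ge-\frac78$ and $M_t<\delta$. Then $L_N=L_t>\log(\delta_0/\delta)$. By (7) this has probability at most $C_3/\log(\delta_0/\delta)$.

Letting first $n\to\infty$ and then $\delta\to0$ proves the first claim. The second follows since $M_\emptyset=1$. $\square$

## 4 Nash equilibria: special cases

### 4.1 Growing degrees

**Theorem 5.** *If $np(1-p)\to\infty$, then whp $D(n,p)$ has a majority bisection.*

*Proof.* We treat both parities at once. Let $n=2m$, and let $D$ be a copy of $D(n+1,p)$ on $V\cup\{z\}$. Then $D-z$ is a copy of $D(n,p)$.

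For distinct $v,u\in V$ let $A_{vu}$ be the indicator of the arc $v\to u$, and let $A_{vv}$ be the indicator of $v\to z$. These $n^2$ variables are independent. With $\operatorname{sgn}0=0$, put
$$h_v(x):=\sum_{u\in V}A_{vu}x_u,\qquad g_v(x):=-x_v\operatorname{sgn}h_v(x).$$

A solution $x$ satisfies $x_v\sum_{u\ne v}A_{vu}x_u\le-A_{vv}$ for every $v$. So it is a majority bisection of $D-z$. It also satisfies all of $V$ in $D$, whichever colour $z$ takes. Giving $z$ a best response yields a majority bisection of $D$.

By Theorem 3 it remains to prove regularity with $I_0=\emptyset$. Fix $v$, omit it from $h_v$, $A_{vu}$, $\psi_v$ and $c_{v,1}$, and put $d=np(1-p)$.

*Condition (R1).* For $x\in B$ the variable $h(x)$ is a difference of two independent $\mathrm{Bin}(m,p)$ variables. So $\mathbb E\,g_v(x)=0$.

For every integer $k$,
$$\operatorname{sgn}k=\frac1\pi\int_0^\pi\cot\frac\alpha2\,\sin(k\alpha)\,d\alpha. \tag{8}$$
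Indeed, for $k\ge1$ the integrand equals $1+2\sum_{i=1}^{k-1}\cos(i\alpha)+\cos(k\alpha)$.

Let
$$\varphi(\theta):=|1-p+pe^{i\theta}|^2=1-2p(1-p)(1-\cos\theta),$$
and put $\varphi_\pm=\varphi(\alpha\pm\beta)$. For almost all $(\alpha,\beta)\in(0,\pi)^2$ we have $\varphi_-\ge\varphi_+>0$.

Suppose that $x,y\in B$ differ in $2j$ places, so $\rho=1-2j/m$. Then $h(x)=U+U'$ and $h(y)=U-U'$, where $U$ and $U'$ are independent with characteristic functions $\varphi^{m-j}$ and $\varphi^j$. Therefore
$$\begin{aligned}\mathbb E\sin(\alpha h(x))\sin(\beta h(y))&=\tfrac12\big(\varphi_-^{m-j}\varphi_+^{j}-\varphi_+^{m-j}\varphi_-^{j}\big)\\&=(\varphi_-\varphi_+)^{m/2}\sinh\Big(\rho\,\frac m2\log\frac{\varphi_-}{\varphi_+}\Big).\end{aligned}$$
This is an odd power series in $\rho$ with non-negative coefficients. Integrate it against the positive function $\pi^{-2}\cot\frac\alpha2\cot\frac\beta2$. By (8) and Tonelli's theorem, $\mathbb E\operatorname{sgn}h(x)\operatorname{sgn}h(y)=\psi(\rho)$ for a series $\psi$ of the required form.

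*Condition (R2).* Fix $r\in(0,1)$ and choose pairs $x,y$ whose overlaps tend to $r$. Since $d\to\infty$, the vector $(h(x),h(y))/\sqrt d$ converges in law to a pair of standard normal variables with correlation $r$. So $\psi(\rho)\to\frac2\pi\arcsin r$. Using (1) and then letting $r\to0$, we get $c_1\to2/\pi$.

By Chebyshev's inequality, $\mathrm{Bin}(m,p)$ puts mass at least $\frac34$ on a set of at most $3\sqrt n$ integers. So by the Cauchy–Schwarz inequality,
$$1-\psi(1)=\sum_i\mathbb P(\mathrm{Bin}(m,p)=i)^2\ge\frac3{16\sqrt n}.$$
Thus (R2) holds with $\gamma=\frac16$.

*Condition (R3).* Let $\kappa=\mathbb E|h(x)|/d$. Then $\kappa^2d\le1$. By the central limit theorem and uniform integrability, $\kappa^2d\to2/\pi$.

By symmetry, $\mathbb E[x_u(A_u-p)\operatorname{sgn}h(x)]$ does not depend on $u$, and these $n$ numbers sum to $\mathbb E|h(x)|$. Hence $\mathbb E[h(y)\operatorname{sgn}h(x)]=\kappa d\rho$. Also $\mathbb E\,h(x)h(y)=d\rho$. So the remainder $f(x):=\operatorname{sgn}h(x)-\kappa h(x)$ satisfies
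$$\mathbb E\,f(x)f(y)=\psi(\rho)-\kappa^2d\rho .$$

Fix a probability measure on $B$, and put $\tau_u=\langle x_ux_v\rangle$. Then $|\tau_u|\le1$, $\sum_u\tau_u=0$ and $\sum_u\tau_u^2=n\eta_v$. We have $\langle g_v(x)\rangle=-X_1-X_2$, where
$$X_1=\kappa\sum_u(A_u-p)\tau_u,\qquad X_2=\langle x_vf(x)\rangle .$$
By independence,
$$\mathbb E X_1^4\le3(\kappa^2d\,\eta_v)^2+\kappa^4p(1-p)\sum_u\tau_u^4\le3\eta_v^2+\frac{\eta_v}d .$$
By (1),
$$\mathbb E X_2^2=\big\langle x_vy_v\big(\psi(\rho)-\kappa^2d\rho\big)\big\rangle\le|c_1-\kappa^2d|\,\eta_v+\zeta .$$
If $\langle g_v(x)\rangle<-\frac78$, then $X_1>\frac12$ or $X_2>\frac14$. Markov's inequality now gives (R3) with $K=48$ and $\varepsilon_n=16\big(1/d+|c_1-\kappa^2d|\big)\to0$. $\square$

### 4.2 Prescribed out-degrees

In a sparse digraph a vertex of out-degree one can destroy all solutions by closing an odd cycle. We therefore put these vertices in the initial set. We also treat friendly bisections, which we need when $p$ is close to 1.

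**Theorem 6.** *Fix $\Lambda\ge1$. For even $n$, let $d_1,\dots,d_n$ be non-negative integers such that*

- *$\sum_vd_v^2\le\Lambda n$,*
- *at least $n/\Lambda$ of them are even, and*
- *at most $2n/5$ of them equal 1.*

*Let each vertex $v$ independently choose a uniformly random set of $d_v$ out-neighbours in $V\setminus\{v\}$. Then whp the resulting digraph*

*(i) has a friendly bisection, and*

*(ii) has a majority bisection or an odd sink cycle.*

*Proof.* Let each $v$ instead draw $u_{v,1},\dots,u_{v,d_v}$ independently and uniformly from $V$. For large $n$, the probability that no loop or repeated arc arises is
$$\prod_v\prod_{i=1}^{d_v}\Big(1-\frac in\Big)\ge e^{-2\Lambda}.$$
Conditioned on this event we get the original model. So it suffices to work in the new model, counting arcs with multiplicity and regarding a loop as an odd cycle.

Take $\sigma=1$ for (i) and $\sigma=-1$ for (ii), and put
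$$g_v(x):=\sigma x_v\operatorname{sgn}\sum_{i=1}^{d_v}x_{u_{v,i}},\qquad I_0:=\{v:d_v=1\}.$$
Solutions are bisections of the required kind.

*Conditions (R1) and (R2).* Fix $v$, let $k=d_v$, and expand
$$\operatorname{sgn}(z_1+\dots+z_k)=\sum_{S\subseteq\{1,\dots,k\}}\hat f(S)\prod_{i\in S}z_i\qquad\text{for }z\in\{-1,1\}^k .$$
The function is odd, so only sets of odd size occur. For uniform $u$, the signs $x_u$ and $y_u$ are unbiased and have correlation $\rho$. So (R1) holds with $\psi_v(\rho)=\sum_S\hat f(S)^2\rho^{|S|}$.

At least $n/(2\Lambda)$ vertices have even out-degree at most $2\Lambda$. For each of them a tie has probability at least $2^{-2\Lambda}$, so $c_{v,1}\le\psi_v(1)\le1-2^{-2\Lambda}$. This gives (R2).

*Condition (R3).* If $k=0$, then $g_v=0$. Let $k\ge2$ and $\omega=\hat f(\{1\})$. By Parseval's identity, $k\omega^2\le1$. Also $\omega=\frac12$ for $k=2,3$. So $|\omega|\le\frac12$ for all $k\ge2$.

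With $\tau_u=\langle x_ux_v\rangle$ as before, write $\sigma\langle g_v(x)\rangle=X_1+X_2$, where
$$X_1=\sum_{i=1}^k\xi_i,\qquad \xi_i=\omega\,\tau_{u_{v,i}},$$
and $X_2$ collects the terms with $|S|\ge3$. Then
$$\mathbb EX_2^2=\sum_{|S|\ge3}\hat f(S)^2\langle x_vy_v\rho^{|S|}\rangle\le\zeta .$$

The $\xi_i$ are independent and centred, with $|\xi_i|\le\frac12$ and $\sum_i\mathbb E\xi_i^2\le\eta_v$. Hence
$$\mathbb E\sum_{i\ne j}\xi_i^2\xi_j^2\le\eta_v^2,\qquad \mathbb E\Big(\sum_{i\ne j}\xi_i\xi_j\Big)^2\le2\eta_v^2 .$$
Suppose that $|X_1|>\frac34$, and put $w=\sum_i\xi_i^2$.

- If $w>\frac12$, then $\sum_{i\ne j}\xi_i^2\xi_j^2\ge w(w-\frac14)>\frac18$.
- If $w\le\frac12$, then $\sum_{i\ne j}\xi_i\xi_j=X_1^2-w>\frac1{16}$.

So $\mathbb P(|X_1|>\frac34)\le520\eta_v^2$. Together with $\mathbb P(|X_2|>\frac18)\le64\zeta$, this gives (R3).

*The initial weight.* Let $H$ be the digraph on $V$ formed by the arcs leaving $I_0$. Each weak component of $H$ contains at most one cycle, and any such cycle is directed. The cycles of $H$ are exactly the sink cycles.

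Any two vertices in one component have directed paths, possibly of length zero, that end at a common vertex and are otherwise disjoint. So the component sizes $n_i$ satisfy
$$\mathbb E\sum_in_i^2\le n\sum_{\ell,\ell'\ge0}\Big(\frac{|I_0|}n\Big)^{\ell+\ell'}\le3n .$$
Fix $\Gamma>0$. With probability at least $1-3/\Gamma$ we have $\sum_in_i^2\le\Gamma n$. Assume this, and in case (ii) assume also that $H$ has no odd cycle.

Each component then has exactly two colourings for which $x_v=\sigma x_u$ on all its arcs $v\to u$. They are negatives of each other. Choose one of the two uniformly in each component, independently, and let $T$ be the sum of all the colours. There are at least $n-|I_0|$ components, and $|B|\le2^n/\sqrt n$. Hence, for this $H$,
$$M_{I_0}\ge\frac{2^{|I_0|}\,2^{n-|I_0|}}{|B|}\,\mathbb P(T=0)\ge\sqrt n\;\mathbb P(T=0).$$

At least $n-2|I_0|\ge n/5$ vertices meet no arc of $H$. Write $T=T_1+T_2$, where $T_1$ is the contribution of these vertices. By Chebyshev's inequality, $|T_2|\le\sqrt{2\Gamma n}$ with probability at least $\frac12$. The variables $T_1$ and $T_2$ are independent, and they have the same parity because $n$ is even. So the local limit theorem for $T_1$ gives $\mathbb P(T=0)\ge\delta_0/\sqrt n$ for large $n$, with some $\delta_0=\delta_0(\Gamma)\in(0,1]$. Thus $M_{I_0}\ge\delta_0$.

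By Theorem 3, each of (i) and (ii) fails with probability at most $3/\Gamma+o(1)$. Since $\Gamma$ was arbitrary, the theorem follows. $\square$

In particular, for fixed even $d$ and even $n$, the random $d$-out digraph whp has both a majority bisection and a friendly bisection.

## 5 Nash equilibria: all densities

*Proof of Theorem 1.* By passing to subsequences we may assume that one of three cases holds. If a majority bisection exists, then there is no odd sink cycle and the conclusion holds.

*Case 1: $np(1-p)\to\infty$.* Apply Theorem 5.

*Case 2: $np\to\lambda\in[0,\infty)$.* Let $D=D(n,p)$. Let $\mathcal B_n$ be the class of $n$-vertex digraphs that have neither an odd sink cycle nor a majority bisection. We first show that
$$\mathbb P(D\in\mathcal B_n)\to0. \tag{9}$$

The out-degrees are independent $\mathrm{Bin}(n-1,p)$ variables. In probability, their mean square tends to $\lambda^2+\lambda$, the proportion of zeros tends to $e^{-\lambda}$, and the proportion of ones tends to $\lambda e^{-\lambda}\le1/e<2/5$. So for even $n$ we obtain (9) by conditioning on the out-degrees and applying Theorem 6(ii).

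Let $n$ be odd, and let $X$ be the number of isolated vertices of $D$. If $D\in\mathcal B_n$ and $z$ is isolated, then $D-z\in\mathcal B_{n-1}$. Hence
$$\mathbb E\big[X\mathbf 1_{\{D\in\mathcal B_n\}}\big]\le n\,\mathbb P\big(D(n-1,p)\in\mathcal B_{n-1}\big)=o(n).$$
By Chebyshev's inequality, whp $X\ge e^{-2\lambda}n/2$. This proves (9).

Next, form $D'$ from $D$ by deleting the arc that leaves the least vertex of each odd sink cycle. Then $D'$ has no odd sink cycle.

If $v\to u$ was deleted, then $v$ is the vertex of out-degree zero that one reaches from $u$ in $D'$ by walking through vertices of out-degree one. So $D'$ determines a set of at most $n$ arcs that contains all the deleted ones. Consequently, for every digraph $F$,
$$\mathbb P(D'=F)\le\Big(1+\frac p{1-p}\Big)^n\,\mathbb P(D=F).$$
The factor tends to $e^\lambda$. So by (9), whp $D'\notin\mathcal B_n$, and then $D'$ has a majority bisection.

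In $D$ this bisection satisfies every vertex other than the tails of the deleted arcs. By Example 2, exactly one vertex of each odd sink cycle is unsatisfied.

*Case 3: $n(1-p)\to\lambda\in[0,\infty)$.* The complement of $D$ is distributed as $D(n,1-p)$. The argument for (9), with Theorem 6(i) in place of Theorem 6(ii), shows that whp the complement has a friendly bisection.

Take such a bisection and a vertex $v$. Let the class of $v$ have size $a$ and the other class size $b$, so that $a-1\le b$. In the complement, let $v$ have $i$ out-neighbours in its own class and $j\le i$ in the other. In $D$ the corresponding numbers are $a-1-i$ and $b-j$. Since $a-1-i\le b-j$, the vertex $v$ is satisfied. $\square$

We can now compute the probability that an equilibrium exists.

**Theorem 7.** *Let $p=p(n)\in[0,1]$ and $\mu=np\,e^{-np}$.*

*(i) The probability that $D(n,p)$ has a majority 2-colouring is*
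$$e^{\mu}\sqrt{\frac{1-\mu}{1+\mu}}+o(1).$$

*(ii) Whp $D(n,p)$ has a majority 3-colouring in which the third colour is used once on each odd sink cycle and nowhere else.*

*Proof.* (i) By Theorem 1 and Example 2, it suffices to compute the probability that there is no odd sink cycle. By passing to subsequences we may assume that $\mu$ tends to some $\mu_*\in[0,1/e]$.

Put $\mu_n=np(1-p)^{n-2}$. Then $\mu_n\to\mu_*$ as well. The expected number of sink cycles of length $\ell$ is
$$\frac{n(n-1)\cdots(n-\ell+1)}{n^\ell}\cdot\frac{\mu_n^\ell}{\ell}.$$
Distinct sink cycles are disjoint, and the out-neighbourhoods are independent. So, by dominated convergence, the $j$th factorial moment of the number of odd sink cycles tends to $\nu^j$, where
$$\nu=\sum_{\ell\ge3\text{ odd}}\frac{\mu_*^\ell}\ell=\frac12\log\frac{1+\mu_*}{1-\mu_*}-\mu_* .$$
Their number is therefore asymptotically Poisson with mean $\nu$, and it is zero with probability $e^{-\nu}+o(1)$.

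(ii) Give the third colour to the unsatisfied vertices in Theorem 1. The only out-neighbour of such a vertex keeps its old colour. No other vertex gains an out-neighbour of its own colour. $\square$

Part (ii) strengthens the 3-colouring theorem of [2].

## 6 Concluding remarks

### 6.1 Summary of the results

We determined, for every density, when the majority colouring game on $D(n,p)$ has a pure Nash equilibrium. In the following table $\mu=\lambda e^{-\lambda}$ and $\nu=\frac12\log\frac{1+\mu}{1-\mu}-\mu$.

| density | limiting probability of an equilibrium | least number of unsatisfied vertices |
|---|---|---|
| $np\to0$ | $1$ | $0$ whp |
| $np\to\lambda\in(0,\infty)$ | $e^{-\nu}$ | asymptotically Poisson with mean $\nu$ |
| $np\to\infty$ | $1$ | $0$ whp |

In each case the minimum is whp attained by a bisection. The limiting probability is smallest at $\lambda=1$, where it is about $0.982$. Taking $p=\frac12$ shows that almost all labelled digraphs are majority 2-colourable.

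### 6.2 Final comments

Our proof depends on ties. They enter through the second inequality of (R2), which suppresses pairs of nearly equal colourings in Lemma 4. In a random $d$-out digraph with odd $d\ge3$ there are no ties, and we do not know the limiting probability of an equilibrium there.

The proof is not algorithmic. It would be interesting to know whether a majority 2-colouring of $D(n,\frac12)$ can be found in polynomial time.

Finally, we used the independence of the out-neighbourhoods throughout. Our results do not settle the conjecture of [7] that three colours suffice for every digraph.
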